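# Failure of light-bullet stabilization in a rapidly layered Kerr medium with sign-changing nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the full nonlinear Schrödinger equation that no longitudinal modulation of the Kerr coefficient, periodic or not and of any strength, robustly stabilizes a nearly static (3+1)-dimensional light bullet. Any rapid modulation strong enough to create the variational potential well also amplifies short waves.

## I. Introduction

A pulse in which the Kerr effect balances both diffraction and anomalous dispersion is called a light bullet [1]. In a uniform medium such a (3+1)-dimensional (D) soliton of the nonlinear Schrödinger equation (NLS) is unstable. For (2+1)D beams, variational and numerical work showed that modulating the Kerr coefficient can suppress collapse [2].

Adhikari [3] reported that rapidly alternating focusing and defocusing layers also stabilize an almost static bullet in (3+1)D. His evidence was a minimum of a variational potential and a simulation with finely tuned power. Other simulations found no such state [4], or found it only with dissipation [5]. Itin *et al.* [6] noted the disagreement and named rigorous averaging as an open problem.

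The existing theorems do not decide the question. Konotop and Pacciani [7] proved collapse for a coefficient of one sign. Cazenave and Scialom [8] proved that a rapid periodic modulation of *fixed* amplitude averages out. The proposed mechanism, however, needs an amplitude comparable to the frequency. For that regime a formal averaged equation is known [9]. Kevrekidis *et al.* [10] proved that its conserved quantities forbid collapse, and asked whether collapse is also arrested in the full NLS.

Here we treat the full NLS and obtain four results.

1. If a pulse tolerates perturbations of a fixed size, the coefficient of the stabilizing term vanishes as a power of the modulation scale. This holds for every medium.
2. Consequently, no medium keeps a sufficiently static bullet robust beyond the collapse distance of the uniform medium.
3. Under strong periodic modulation, smooth perturbations smaller than any power of the period invalidate the averaged equation.
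4. For a bounded Kerr coefficient, the window of input powers giving a nearly static bullet closes exponentially with distance.

The mechanism behind the first three is parametric amplification, which is well known for plane waves in periodic media [11]. We bound it from below for arbitrary media and show that localization does not remove it.

Section II derives the bound on the gain. Section III applies it to the NLS, and Sec. IV summarizes.

## II. Plane-wave calculation

We consider

$$
iu_z+\tfrac12\Delta u+\gamma(z)|u|^2u=0,\qquad x\in\mathbb R^3. \tag{1}
$$

A *medium* is any real, measurable, locally bounded function $\gamma$. We put $\Gamma(z)=\int_0^z\gamma$, write $\|\cdot\|_p$ for the $L^p$ norm, and identify $\mathbb C$ with $\mathbb R^2$. The power $P=\|u\|_2^2$ is conserved.

For $\gamma=g_0+g_1\sin\omega z$, Ref. [3] finds that a Gaussian of width $a$ moves in the potential

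$$
U(a)=\frac1{2a^2}-\frac{g_0P}{6\sqrt{2\pi^3}\,a^3}+\frac{\sigma^2P^2}{16\pi^3a^8}. \tag{2}
$$

Here $\sigma^2=g_1^2/2\omega^2$ is the variance of the oscillating part of $\Gamma$. The conditions $U'=0$ and $U''\ge0$ give $\sigma^2\rho_0^2\ge2/5$, where $\rho_0=P/\pi^{3/2}a^3$ is the peak intensity. The well therefore requires $\sigma$ to stay away from zero as $\omega\to\infty$.

Now perturb a plane wave, $u=e^{i\rho\Gamma}[\sqrt\rho+(p_1+ip_2)\cos kx_1]$. Set $\lambda=k^2/2$, $\theta=2\rho\Gamma$ and $y=(p_1,\,p_2-\theta p_1)$. Linearization gives

$$
y'=\lambda Ny,\qquad N=\begin{pmatrix}\theta&1\\-1-\theta^2&-\theta\end{pmatrix}. \tag{3}
$$

Let $M(z,\lambda)$ be the transfer matrix of (3). Its determinant is one. For a function $f(z)$ define

$$
f_\tau(z)=\frac1\tau\int_z^{z+\tau}f,\qquad D_\tau f=f_\tau-f_{2\tau}.
$$

If $f$ is continuous, then

$$
f-f_\tau=\sum_{j\ge1}D_{2^{-j}\tau}f. \tag{4}
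$$

**Lemma 1.** *Let $\theta$ be real and supported in $[0,\ell]$, with $|\theta|\le\epsilon\le1$. Put $q=(\epsilon^2\ell)^{-1}\int|D_\tau\theta|^2dz$. There are absolute constants $c,C>0$ such that*

$$
\max_{\epsilon\le\lambda\tau\le\epsilon^{-2}}\ln\|M(\ell,\lambda)\|\ \ge\ c\,\frac{\ell}{\tau}\,\epsilon^2\,(q^2-C\epsilon). \tag{5}
$$

*Proof.* We use analyticity in $\lambda$, as in the trace formulas of spectral theory [12]. Rescale so that $\tau=1$. For $\operatorname{Im}\lambda\ge0$ solve (3) with $y(0)=(1,-i)$, and put $\alpha_\pm=(y_1\pm iy_2)/2$. Then

$$
(|\alpha_+|^2-|\alpha_-|^2)'=\operatorname{Im}\lambda\,\big(|y_1|^2+|y_2+\theta y_1|^2\big)\ge0 .
$$

Hence $|\alpha_+|\ge1$, and $\zeta=\alpha_-/\alpha_+$ satisfies $|\zeta|<1$. Equation (3) becomes

$$
\frac{\alpha_+'}{\alpha_+}=\lambda\big[-i+\theta\zeta-\tfrac i2\theta^2(1+\zeta)\big],\qquad
\zeta'=\lambda\big[2i\zeta+\theta(1-\zeta^2)+\tfrac i2\theta^2(1+\zeta)^2\big]. \tag{6}
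$$

The function $h(\lambda)=\ln|\alpha_+(\ell)|$ is nonnegative, harmonic, and continuous up to the real axis. By the Herglotz representation, there is a constant $b$ with

$$
h=b\operatorname{Im}\lambda+\mathcal P[h],\qquad
\mathcal P[h](\lambda)=\frac1\pi\int\frac{\operatorname{Im}\lambda}{|t-\lambda|^2}\,h(t)\,dt. \tag{7}
$$

For real $t$ we have $h(t)\le\ln\|M(\ell,t)\|$ and, by (6), $h(t)\le2\epsilon\ell|t|$.

Fix $\lambda$ with $\operatorname{Im}\lambda>0$. The equation for $\zeta$ is then damped. It gives first $\zeta=O(\epsilon)$ and then $\zeta=\zeta_1+O(\epsilon^2)$, uniformly in $z$, where $\zeta_1=\lambda\int_0^ze^{2i\lambda(z-s)}\theta(s)\,ds$. With $\hat\theta(\xi)=\int e^{-i\xi z}\theta\,dz$, Plancherel's theorem gives

$$
\lambda\int\big(\theta\zeta_1-\tfrac i2\theta^2\big)dz=\frac1\pi\int\frac{\lambda t\,|\hat\theta(2t)|^2}{2i(t-\lambda)}\,dt .
$$

Taking real parts in (6), we obtain

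$$
h=\ell\operatorname{Im}\lambda+\mathcal P[h_2]+O(\epsilon^3\ell),\qquad h_2(t)=\tfrac12t^2|\hat\theta(2t)|^2. \tag{8}
$$

Only positive $t$ corresponds to a real wave number. To isolate it, we evaluate

$$
h(1+i)-h(-1+i)-\tfrac1{24}h(i)+\tfrac2{15}h(2i)-\tfrac3{40}h(3i)
$$

by both (7) and (8). The terms proportional to $\operatorname{Im}\lambda$ cancel. The Poisson kernels add up to $(W_o+W_e)/\pi$, where

$$
W_o=\frac{4t}{t^4+4},\qquad W_e=\frac{t^2}{(t^2+1)(t^2+4)(t^2+9)}\le|W_o| .
$$

The sum is nonpositive for $t<0$, and $h_2$ is even. Therefore

$$
2\int_0^\infty W_oh\,dt\ \ge\ \int W_eh_2\,dt-C\epsilon^3\ell .
$$

Since $h(t)\le2\epsilon\ell t$, the ranges $t<\epsilon$ and $t>\epsilon^{-2}$ contribute $O(\epsilon^3\ell)$ to the left side.

At $\xi=2t$ the symbol of $D_1$ has modulus $\sin^2t/|t|$, whose fourth power is at most $Ct^2W_e$. The Cauchy–Schwarz inequality gives $(q\epsilon^2\ell)^2\le C\epsilon^2\ell\int W_eh_2\,dt$, and (5) follows. ∎

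## III. Nonlinear calculation

We use the standard Cauchy theory of (1) [8,13]. It gives local well-posedness in $H^1$, persistence of regularity, continuation while the $H^1$ norm is bounded, and uniqueness of weak solutions bounded in $H^1$.

Fix any integer $m\ge1$. We call a solution $u$ on $[0,Z]$ a **$(\delta,K)$-robust bullet** if the following two conditions hold.

- It does not spread out: $\|u(z)\|_4\ge1/K$ for all $z$.
- For every $z_0\in[0,Z]$ and every $\phi\in\bigcap_jH^j$ with $\|\phi\|_{H^m}+\|\phi\|_\infty\le\delta$, the solution starting from $u(z_0)+\phi$ has $H^m$ norm at most $K$ on $[z_0,Z]$.

The second condition asks much less than uniform orbital stability. The perturbed pulse need only stay bounded, and $K$ may be arbitrarily large.

A *profile* is a positive continuous function $R\in H^1$. A solution is **$\eta$-static** if $\||u(z)|-R\|_2\le\eta$ for all $z$ considered. Its phase is unrestricted.

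A profile is a *ground state* if

$$
\tfrac12\Delta R-\mu R+gR^3=0 \tag{9}
$$

for some constants $\mu,g$. The Pohozaev identities force $\mu,g>0$. Then $R$ is a translate of $\sqrt{\mu/g}\,Q(\sqrt{2\mu}\,x)$, where $Q$ is the unique positive radial solution of $\Delta Q-Q+Q^3=0$ in $H^1$ [14]. We denote by $\nu>0$ the growth rate of its unstable mode in the uniform medium $\gamma=g$.

**Theorem 1.** *Suppose a medium carries a $(\delta,K)$-robust bullet on $[0,Z]$. Then*

$$
\int_0^{Z-\tau}|\Gamma-\Gamma_\tau|^2dz\le C\tau^{1/72}\qquad(0<\tau\le\tau_0), \tag{10}
$$

*where $C$ and $\tau_0$ depend only on $m,\delta,K,Z$.*

For a medium of small period $d$ this gives $\sigma^2\le Cd^{1/72}$, which removes the well in (2).

**Theorem 2.** *(a) Let $R$ be a profile, $0<\delta<1$ and $K<\infty$. If $R$ is a ground state, put*

$$
Z=\nu^{-1}\ln(1/\delta)+C_R,
$$

*with a suitable $C_R$ depending only on $R$ and $m$. Otherwise let $Z>0$ be arbitrary. There is $\eta>0$ such that no medium carries an $\eta$-static $(\delta,K)$-robust bullet on $[0,Z]$.*

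*(b) Let $\gamma_n$ be periodic media with mean $g_0$, periods tending to zero, and arbitrary shapes and amplitudes. Let $u_n$ be $(\delta,K)$-robust bullets in these media on a fixed interval, static or not. Then a subsequence converges weakly in $H^1$, for almost every $z$, to a solution of (1) with $\gamma\equiv g_0$.*

The next two theorems perturb only the input.

**Theorem 3.** *Let $\gamma=g_0+d^{-1}G(z/d)$, where $G$ has period one, zero mean and bounded variation, and is not almost everywhere zero. Let $0\ne u_0\in H^2$, $K<\infty$ and $j\ge2$. For all small $d$ there is $\phi\in C_c^\infty$ with $\|\phi\|_{H^j}\le d^{\,j}$ such that at least one of the solutions with inputs $u_0$ and $u_0+\phi$ has $H^2$ norm above $K$ at some $z\le C_*d\ln(1/d)$. The constant $C_*$ does not depend on $d$.*

**Theorem 4.** *Let $R$ be a ground state.*

*(a) Given $\gamma_{\max}$ and $K$, there are $\eta,C>0$ with the following property for every medium with $|\gamma|\le\gamma_{\max}$ and every $Z$. If the solutions with inputs $u_0$ and $(1+t)u_0$, $t>0$, are both $\eta$-static and bounded by $K$ in $H^1$ on $[0,Z]$, then $t\le Ce^{-\nu Z/2}$.*

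*(b) Given $\gamma_-<0$, $\gamma_+>g$ and $\eta>0$, some medium made of layers with the values $\gamma_\pm$ carries an $\eta$-static solution, bounded in $H^1$, for all $z\ge0$.*

Permanent bullets thus exist in sign-changing media, but for a given medium and input shape at most one power produces one.

### A. Removal of the nonlinear phase

We use a truncated form of the transformation of Ref. [9]. Let $\psi$ be smooth on $\mathbb C$ and constant outside a compact set. For a Lipschitz function $B(z)$ put $F(u,z)=\psi(e^{-iB|u|^2}u)$. Its real derivatives $D^jF$ in $u$ are bounded in terms of $\psi$ and $\sup|B|$. Along a solution,

$$
\partial_zF=\nabla\cdot\big(DF[\tfrac i2\nabla u]\big)-D^2F[\tfrac i2\nabla u,\nabla u]+(\gamma-B')\,DF[i|u|^2u]. \tag{11}
$$

This is the chain rule for $H^2$ solutions, and it extends to $H^1$ solutions by approximation.

For $B=\Gamma$ the last term vanishes. With $V=e^{-i\Gamma|u|^2}u$ we get, for test functions $\varphi$,

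$$
\Big|\frac d{dz}\int\varphi\,\psi(V)\,dx\Big|\le C\big(\|\nabla\varphi\|_2+\|\varphi\|_\infty\big). \tag{12}
$$

The constant depends on $\psi$ and on bounds for $|\Gamma|$ and $\|u\|_{H^1}$, but not on the size of $\gamma$. Below, $\psi_L(w)=L\psi_1(w/L)$, where $\psi_1\in C_c^\infty$ equals $w$ for $|w|\le1$.

**Lemma 2.** *There are $C_0\ge1$ and $\ell_0>0$, depending only on $K$, with the following property. If $\|u\|_{H^1}\le K$ on $[z_0,z_1]$, $\|u(z_0)\|_4\ge1/K$ and $z_1-z_0\le\ell_0$, then $|\Gamma(z_1)-\Gamma(z_0)|\le C_0$.*

*Proof.* Otherwise there are examples $u_n$ on $[0,z_n]$ with $z_n\to0$ and $|\Gamma_n(z_n)|\to\infty$. After translations and passage to a subsequence, $u_n(0)\rightharpoonup f\neq0$ in $H^1$ [15].

Fix $b>0$, and let $s_n$ be the first point where $|\Gamma_n|=b$. Along a further subsequence the sign of $\Gamma_n(s_n)$ is fixed and $u_n(s_n)\rightharpoonup f_b$. Rellich's theorem and (12), applied to every $\psi_L$, give $f_b=e^{\pm ib|f|^2}f$.

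Both $f$ and $f_b$ have $H^1$ norm at most $K$, so $b\,\||f|\nabla|f|^2\|_2\le2K$. As $b$ is arbitrary, $|f|$ is constant, which is impossible. ∎

### B. Proof of Theorem 1

We show that a short wave packet inside the bullet obeys (3). Freezing coefficients in a solution assumed to be bounded is an idea from the theory of ill-posed Cauchy problems [16].

For small $\tau$ put

$$
\epsilon=\tau^{1/36},\qquad \ell=\epsilon^{33},\qquad r=\epsilon^7 .
$$

Take any interval of length $\ell$ in $[0,Z]$ and relabel it $[0,\ell]$, with $\Gamma(0)=0$. By Lemma 2, $|\Gamma|\le C_0$ there. For $\lambda=k^2/2$ in the range occurring in (5),

$$
k^{-1}r^{-3/2}\le\epsilon^7,\qquad\lambda\ell\le\epsilon^{-5}. \tag{13}
$$

*Choice of a point.* Let $a^2=\epsilon/8C_0$ and $\Omega=\{a<|u(0)|<2a\}$. The $L^2$, $L^4$ and $L^6$ bounds show that $\{|u(0)|\ge2a\}$ has measure at least $c$. Apply the Sobolev inequality $\|f\|_{3/2}\le C\|\nabla f\|_1$ to $f=\min\{(|u(0)|-a)_+,a\}$. It gives $ca\le CK|\Omega|^{1/2}$, so $|\Omega|\ge c\epsilon$.

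We also have $\|u(0,\cdot+x)-u(0)\|_2\le K|x|$. Averaging over $\Omega$, we find $x_0\in\Omega$ with

$$
r^{-3}\int_{|x|<2r}|u(0,x_0+x)-u(0,x_0)|^2dx\le Cr^2/\epsilon=C\epsilon^{13}. \tag{14}
$$

By a translation and a phase rotation we take $x_0=0$ and $u(0,0)=\sqrt\rho$. Then $\rho\ge c\epsilon$, and $\theta=2\rho\Gamma$ satisfies $|\theta|\le\epsilon$.

*Choice of a perturbation.* Fix a real smooth $\chi$ supported in the unit ball, with $\int\chi^2=2$. Put $\chi_r=r^{-3/2}\chi(x/r)$ and

$$
\varphi=\chi_r\cos kx_1,\qquad\phi=\delta'\,b\,k^{-m}\chi_r\cos(kx_1-m\pi/2),
$$

where $b\in\mathbb C$ and $|b|\le1$. This $\phi$ is admissible if $\delta'$ is a small fixed multiple of $\delta$, and $\|\phi\|_\infty\le C\epsilon^7$. Until (18), $u$ and $V$ refer to the solution perturbed by $\phi$.

Apply (12) with $\psi(w)$ comparable to $\min(|w-\sqrt\rho|^2,1)$. As test function take $r^{-3}$ times a cutoff on the scale $r$. Together with (14), this gives

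$$
r^{-3}\int_{|x|<r}\min(|V-\sqrt\rho|^2,1)\,dx\le C(\epsilon^{13}+\ell r^{-3})\le C\epsilon^{12}\quad\text{on }[0,\ell]. \tag{15}
$$

*Equation for the packet.* Take $F=\psi_L(V)$. For $m=1$ let $L=1$. For $m\ge2$ let $L\ge1$ exceed the Sobolev bound on $|u|$. Define the real matrix

$$
\mathcal E(u,z)=\tfrac12\big(DF\circ i+N\,DF\big).
$$

At $u=\sqrt\rho\,e^{i\rho\Gamma}$, the map $DF$ is multiplication by $e^{-i\rho\Gamma}$ followed by the shear $(p_1,p_2)\mapsto(p_1,p_2-\theta p_1)$. Direct multiplication shows that $\mathcal E=0$ there. Hence $|\mathcal E|\le C\min(|V-\sqrt\rho|,1)$.

Write $\partial=\partial/\partial x_1$. Applying $\partial^{m-1}$ to (11) gives

$$
\partial_z\partial^{m-1}F=-\tfrac12N\Delta\partial^{m-1}F+\nabla\cdot(\mathcal E\,\nabla\partial^{m-1}u)+\mathcal R,\qquad\|\mathcal R\|_1\le C. \tag{16}
$$

Indeed, each term of $\mathcal R$ is a bounded function times at least two derivatives of $u$, of orders between $1$ and $m$ and of total order $m+1$. One factor lies in $L^2$. So does the product of the others, by the Gagliardo–Nirenberg inequality when $m\ge2$ and trivially when $m=1$.

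Put $y=\int\varphi\,\partial^mF\,dx$. Robustness gives $|y|\le C_1$. Test (16) against $-\partial\varphi$. The three terms on the right produce errors $O(k/r)$, $O(k^2\epsilon^6)$ and $O(kr^{-3/2})$, where the second uses (15). By (13),

$$
y'=\lambda Ny+O(\lambda\epsilon^6). \tag{17}
$$

At $z=0$ our choice of $L$ gives $\partial^mF=D\psi_L(u)\,\partial^mu$. Using (15) again,

$$
y(0)=\int\varphi\,\partial^mu(0)\,dx+O(\epsilon^6). \tag{18}
$$

*Bound on the gain.* Let $Y$ be the difference between $y$ for a unit vector $b$ and $y$ for $b=0$. Then $|Y|\le2C_1$ and $Y(0)=\delta'b+O(\epsilon^6)$.

Put $\Lambda=1+3C_1/\delta'$. Suppose $\|M(z,\lambda)\|$ first reaches $\Lambda$ at some $z_1\le\ell$, and choose $b$ with $|M(z_1,\lambda)b|=\Lambda$. Since $\|M^{-1}\|=\|M\|$, variation of constants in (17) gives

$$
|Y(z_1)|\ge\Lambda\delta'-C\Lambda^2(1+\lambda\ell)\epsilon^6\ge3C_1-C\Lambda^2\epsilon .
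$$

This is impossible for small $\epsilon$. So $\|M(\ell,\lambda)\|<\Lambda$ throughout the range in (5).

As $\ell\epsilon^2/\tau=1/\epsilon$, Lemma 1 now gives $q^2\le C\epsilon$. Since $\rho\ge c\epsilon$, this implies

$$
\int_0^{\ell-2\tau}|D_\tau\Gamma|^2dz\le C\ell\,\tau^{1/72}.
$$

Cover $[0,Z-2\tau]$ by $O(Z/\ell)$ such intervals and sum (4) in $L^2$. This proves (10). ∎

### C. Proof of Theorem 2

**Lemma 3.** *Let $u_n$ be solutions in media $\gamma_n$, bounded by $K$ in $H^1$ on a fixed interval. Suppose the $\Gamma_n$ are uniformly bounded and converge almost everywhere to $\Gamma$. Then, along a subsequence, $u_n(z)\rightharpoonup u(z)$ at every point where $\Gamma_n$ converges to $\Gamma$. Moreover:*

*(i) If $\Gamma$ is Lipschitz, $u$ agrees at these points with a solution of (1) with $\gamma=\Gamma'$.*

*(ii) If $u_n$ is $\eta_n$-static with $\eta_n\to0$, then $R$ is a ground state. Almost everywhere, $\Gamma=gz+\text{const}$ and $u=e^{i(\mu z+\text{const})}R$.*

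*Proof.* By (12) and the Arzelà–Ascoli theorem, a subsequence of $\psi_L(V_n(z))$ converges weakly for every $z$ and every integer $L$. Where $\Gamma_n(z)$ converges, Rellich's theorem shows that these limits determine the weak limit of $u_n(z)$.

(i) Use (11) with $\psi=\psi_L$ and $B=\Gamma_n-\Gamma$. Test it against $\varphi\in C_c^\infty$ and integrate between two points of convergence. For almost every $z$, the derivatives of $F$ in $u$ tend uniformly to those of $\psi_L$.

The term containing $D^2F$ therefore has upper limit $O(K^2\|D^2\psi_L\|_\infty)=O(1/L)$. The other terms converge by Rellich's theorem and dominated convergence. Letting $L\to\infty$ gives the weak form of (1).

(ii) Here $|u|=R$. The continuity equation passes to the limit and gives $\nabla\cdot\operatorname{Im}(\bar u\nabla u)=0$ for almost every $z$.

A unimodular function in $H^1_{\rm loc}(\mathbb R^3)$ has a phase in $H^1_{\rm loc}$ [17]. So $u=Re^{i\vartheta}$, with $R\nabla\vartheta\in L^2$ and $\nabla\cdot(R^2\nabla\vartheta)=0$. Test this against $\arctan\vartheta$ times a cutoff whose radius tends to infinity. The result is $\int R^2|\nabla\vartheta|^2/(1+\vartheta^2)\,dx=0$, so $\vartheta$ depends only on $z$.

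Take a ball on which $R$ is not constant. By (12), the map $z\mapsto e^{i\vartheta-i\Gamma R^2}R$ is Lipschitz, on a set of full measure, into $H^{-2}$ of that ball. The map $(e^{i\vartheta},\Gamma)\mapsto e^{i\vartheta-i\Gamma R^2}R$ is injective because $R$ is continuous and nonconstant. Its derivative is injective because $R$ and $R^3$ are linearly independent. It is thus bi-Lipschitz on compact sets, and $\Gamma$ and $e^{i\vartheta}$ have Lipschitz representatives.

Part (i) now gives $\frac12\Delta R-\vartheta'R+\Gamma'R^3=0$. By linear independence, $\vartheta'$ and $\Gamma'$ are constant. ∎

Consider now any sequence of $(\delta,K)$-robust bullets on $[0,Z]$. By Lemma 2 the $\Gamma_n$ are uniformly bounded, so their running means are uniformly Lipschitz for each fixed $\tau$. By (10), the $\Gamma_n$ are precompact in $L^2(0,Z)$. Lemma 3 thus applies to a subsequence.

For part (b), take $\tau$ in (10) equal to the period. The limit of $\Gamma_n$ is then $g_0z+\text{const}$, and Lemma 3(i) gives the claim.

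For part (a), suppose there were examples with $\eta_n\to0$. By Lemma 3(ii), $R$ is a ground state, which settles the case of all other profiles. Moreover $u_n(z_0)\rightharpoonup e^{i\vartheta_0}R$ at some point of convergence $z_0<1$.

We use Theorem 2 and Proposition 3.1 of Duyckaerts and Roudenko [18], after rescaling and reversing $z$. They give a solution $u^+$ for $\gamma\equiv g$ whose $H^1$ norm diverges at a finite $z_*>0$, and which satisfies

$$
\|u^+(z)-e^{i\mu z}R\|_{H^j}\le C_je^{\nu z}\qquad(z\le0,\ \text{all }j).
$$

For $z_1=\nu^{-1}\ln(C/\delta)$, the perturbation $\phi=e^{i\vartheta_0}[e^{i\mu z_1}u^+(-z_1)-R]$ is admissible.

Apply Lemma 3(i) to the solutions starting from $u_n(z_0)+\phi$. Their limit is bounded in $H^1$ on $[z_0,Z]$. By uniqueness it is a shifted and rotated copy of $u^+$, which collapses at $z_0+z_1+z_*$. For $C_R$ large enough this is less than $Z$, a contradiction. ∎

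### D. Proof of Theorem 3

Put $s=z/d$, $\Theta(s)=\int_0^sG$ and $H=-d\Delta/2$. Suppose both solutions stay bounded by $K$ in $H^2$ for $s\le C_*\ln(1/d)$.

Then $V$ is bounded in $H^2$ and $V_z$ is bounded in $L^2$. Interpolation gives $\|V(z)-V(0)\|_\infty\le Cz^{1/4}$. Both solutions are therefore uniformly within $O(d^{1/5})$ of $u_*=u_0e^{i\Theta|u_0|^2}$. Their difference satisfies

$$
w_s=-iHw+iG\,(2|u_*|^2w+u_*^2\bar w)+O(d^{1/5}|w|). \tag{19}
$$

In particular, $\|w\|_2$ changes by at most a bounded factor per period.

*Frozen growth rate.* Freeze $u_0$ at a value of intensity $\rho$ and drop the error term. Up to a fixed rotation, one period then acts on each Fourier component by $M=M(1,\lambda)$, with $\theta=2\rho\Theta$ and $\lambda=dk^2/2$. By (19) these matrices are uniformly bounded.

Let $e^\beta$ be the supremum of their spectral radii over $\lambda>0$ and $0<\rho\le\|u_0\|_\infty^2$. The Cayley–Hamilton theorem gives $\|M^n\|\le Cne^{\beta n}$. By (4), $D_\tau\Theta\not\equiv0$ for some $\tau$. Lemma 1, with a small fixed $\rho$ and $\ell=n\to\infty$, then shows that $\beta>0$.

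*Upper bound.* Consider a block of $n_0$ periods, with $n_0$ fixed, and normalize $\|w\|_2=1$ at its start. Split $w=w_<+w_>$ by a smooth, real, even Fourier cutoff at wave number $d^{-5/8}$. Since $u_0\in C^{1/2}$, both parts satisfy (19) up to errors $o(1)$ in $L^2$ as $d\to0$.

Multiply $w_<$ by a partition of unity $\sum\chi_a^2=1$ on the scale $d^{1/4}$, and freeze $u_0$ on each piece. The commutators with $H$ and the freezing errors are $O(d^{1/8})$ in square sum. At the end of the block, $\|w_<\|_2\le Cn_0e^{\beta n_0}+o(1)$.

For the other part,

$$
\frac d{ds}\|w_>\|_2^2=2G\operatorname{Im}\int\bar u_*^2w_>^2\,dx+o(1).
$$

Put $J=\int_0^\infty\!\int\bar u_*^2\,(e^{-tH}w_>)^2dx\,dt$. Since $H\ge cd^{-1/4}$ on the frequency support of $w_>$, we have

$$
J=O(d^{1/4}),\qquad J'=-i\int\bar u_*^2w_>^2\,dx+O(d^{1/4}).
$$

Integration by parts against $G$ shows that $\|w_>\|_2^2$ changes by $o(1)$ over the block. Taking $n_0$ large, we obtain for any $\kappa>0$ and all small $d$

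$$
\|w(n)\|_2\le C_\kappa e^{(\beta+\kappa)n}\|\phi\|_2. \tag{20}
$$

*Lower bound.* Set $C_*=4j/\beta$ and $\kappa=\min\{\beta/2,\,1/(32C_*)\}$. Choose $\lambda$ and a point $x_0$ for which $M$ has spectral radius $e^{\beta'}$ with $\beta'\ge\beta-\kappa$. We may take $x_0=0$ and $u_0(0)>0$.

Let $\varphi=\chi_r\cos kx_1$, with $r=d^{1/4}$ and $k^2=2\lambda/d$. Take $\phi=cd^{3j/2}b\,\varphi$, where $b$ is the expanding unit eigenvector of $M$. For small $c$ we have $\|\phi\|_{H^j}\le d^{\,j}$.

By (19), $y=\int\varphi w\,dx$ satisfies $y(n+1)=My(n)+O(d^{1/8}\|w(n)\|_2)$. With (20), this gives

$$
|y(n)|\ge c\,d^{3j/2}e^{\beta'n}\big(1-Cn\,d^{1/8}e^{2\kappa n}\big).
$$

At $n=\lfloor C_*\ln(1/d)\rfloor$ the bracket tends to one, so $|y(n)|\ge cd^{-j/2}$. This contradicts conservation of power. ∎

### E. Proof of Theorem 4

*Linear facts.* Linearization of the uniform equation about $e^{i\mu z}R$ gives the operator

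$$
\mathcal L(w_1+iw_2)=L_-w_2-iL_+w_1,\qquad L_\pm=-\tfrac12\Delta+\mu-(2\pm1)gR^2 .
$$

The following facts are known [18,19]. The operator $L_-$ is nonnegative with kernel spanned by $R$, and $L_+$ has exactly one negative eigenvalue. The spectrum of $\mathcal L$ is imaginary apart from simple eigenvalues $\pm\nu$. The spectral mapping theorem holds for $e^{z\mathcal L}$ in $L^2$.

Let $\mathcal Y=Y_1+iY_2$ be the eigenfunction for $\nu$. Put $p(w)=\int(Y_2w_1+Y_1w_2)\,dx$, so that $p(\mathcal Lw)=\nu p(w)$. Since $p(\mathcal Y)=2\nu^{-1}\langle L_-Y_2,Y_2\rangle>0$, we may normalize $p(\mathcal Y)=1$. Then

$$
\|e^{z\mathcal L}w-e^{\nu z}p(w)\mathcal Y\|_2\le Ce^{\nu z/2}\|w\|_2\qquad(z\ge0). \tag{21}
$$

From $L_-R=0$ we get $p(iR)=0$. On the other hand, $p(R)=-\nu^{-1}\langle L_+R,Y_1\rangle\ne0$. Otherwise $L_+$, which is negative on both $R$ and $Y_1$, would be negative on a plane.

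We fix the phase of a function by $f^\circ=f\exp(-i\arg\int fR\,dx)$. This map is smooth in $L^2$ near the circle $\{e^{i\vartheta}R\}$. Its derivative at $R$ is the orthogonal projection $\Pi$ along $iR$.

*One step.* Fix $T$. Let $u,\tilde u$ be two solutions with the bounds in (a), and put $w^{(j)}=\tilde u(jT)^\circ-u(jT)^\circ$. We claim that for small $\eta$, uniformly in the medium,

$$
\|w^{(j+1)}-\Pi e^{T\mathcal L}w^{(j)}\|_2\le\|w^{(j)}\|_2. \tag{22}
$$

It suffices to consider sequences on $[0,T]$ with $\eta_n\to0$ and with the phases fixed at $z=0$. As $|\gamma_n|\le\gamma_{\max}$, both $\Gamma_n$ and $u_n$ are equicontinuous, the latter in $L^2$. By Lemma 3(ii) and convergence of the norms, $\Gamma_n\to gz$ uniformly, and $u_n,\tilde u_n\to e^{i\mu z}R$ uniformly in $L^2\cap L^4$.

The normalized difference $f_n=e^{-i\mu z}(\tilde u_n-u_n)/\|\tilde u_n(0)-u_n(0)\|_2$ solves

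$$
\partial_zf_n=i(\tfrac12\Delta-\mu)f_n+i\gamma_n(a_nf_n+b_n\bar f_n),
$$

with $a_n\to2R^2$ and $b_n\to R^2$ uniformly in $L^2$. Compare it with $f_n^0=e^{z\mathcal L}f_n(0)$ in the Strichartz space $L^\infty_zL^2_x\cap L_z^{8/3}L_x^4$. The only source term that is not small in the dual norm is $i(\gamma_n-g)S_n$, where $S_n=R^2(2f_n^0+\bar f_n^0)$.

Local smoothing bounds $f_n^0$ in $L^2_zH^{1/2}_{\rm loc}$, and $\partial_zf_n^0$ is bounded in $H^{-2}$. By the Aubin–Lions lemma and the decay of $R$, the $S_n$ are precompact in $L^2_zL^2_x$.

For a fixed smooth $S$, the Duhamel integral of $(\gamma_n-g)S$ tends to zero by integration by parts in $z$. By precompactness the same holds for $S_n$. Thus $f_n(T)-f_n^0(T)\to0$ in $L^2$, which proves (22).

*Iteration.* We use the standard invariant-cone argument. Consider the cone $|p(w)|\ge c_0\|w\|_2$, where

$$
c_0=\min\Big\{\frac{|p(R)|}{2\|R\|_2},\ \frac1{4\|\mathcal Y\|_2}\Big\}.
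$$

If $w^{(j)}$ lies in the cone, (21) and (22) give

$$
|p(w^{(j+1)})|\ge(e^{\nu T}-C)|p(w^{(j)})|,\qquad
\|w^{(j+1)}\|_2\le\big(e^{\nu T}\|\mathcal Y\|_2+Ce^{\nu T/2}\big)|p(w^{(j)})| .
$$

For large fixed $T$ the cone is therefore invariant, and $|p|$ grows by at least $e^{\nu T/2}$ per step.

The case $Z<T$ of (a) is trivial. For $Z\ge T$ and small $\eta$, $u_0^\circ$ is close to $R$, so $w^{(0)}=tu_0^\circ$ lies in the cone. Since $\|w^{(j)}\|_2\le2K$, part (a) follows.

*Existence.* We solve backward, as in infinite-time relaxation theorems [20]. On $[j,j+1]$ use a two-step medium with values $\gamma_\pm$, mean $g$ and period $d_j$, where $1/d_j$ is an integer.

The difference $u-e^{i\mu z}R$ is driven by $(\gamma-g)e^{i\mu z}R^3$. By integration by parts, the Duhamel integral of this term is $O(d_j)$ in $H^2$. Let $E_j$ be the maximum $H^2$ norm of the difference on $[j,j+1]$. Gronwall's inequality gives $E_j\le C(E_{j+1}+d_j)$, with $C\ge1$, as long as the right side is below one.

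Choose $d_{j+1}\le d_j/2C$ with $d_0$ small, and start from the exact soliton at $z=n$. Then $E_j\le2Cd_j$ for all $j<n$. A weak limit as $n\to\infty$ proves (b). ∎

### F. Comparison with earlier work

Theorem 4 is consistent with the fine tuning of the power reported in Ref. [3]. That simulation used $g=1$ and $P=682.6$. With the published value $\|Q\|_2^2\approx18.9$ [21], the ground state of this power has diffraction length $1/\mu=8P^2/\|Q\|_2^4\approx10^4$. The run ended at $z=400$, too early to distinguish such a soliton from a stable one.

The energy bound of Ref. [10] remains correct for the averaged equation. By Theorem 3, however, that equation with $\sigma>0$ cannot approximate (1) uniformly in $H^2$ on any neighborhood of a nonzero smooth input, whichever Sobolev norm defines the neighborhood. Theorem 2(b) shows that robust bullets have only the uniform-medium limit of Ref. [8], now with no restriction on the amplitude. Our results also agree with the numerical finding of Saito and Ueda [5] that dissipation is needed.

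## IV. Conclusion

A rapid modulation of the Kerr coefficient cannot produce the stabilizing term of the variational theory without amplifying short waves. As a result, no medium supports a robust light bullet in the nearly static limit. Permanent bullets do occur in sign-changing media, but only with exactly tuned power.

The results have definite limits. In Theorem 2(a), $\eta$ depends on $\delta$ and $K$, so a very small basin of stability in one fixed, very strongly modulated medium is not excluded. Strongly pulsating states, in layers comparable in thickness to the diffraction length, are not excluded either. The perturbations used in Theorems 1–3 are not spherically symmetric, and we do not expect the exponent $1/72$ to be sharp.

With $z$ read as time, (1) is the Gross–Pitaevskii equation of an untrapped condensate. The same theorems therefore apply to any prescribed modulation of the scattering length in the absence of loss.
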